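\documentclass[10pt,onecolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Voids, conductivity, and the boson-peak in thermally-treated
In$_{\text{x}}$O films: an exact sum rule and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the relation between the boson-peak, the free volume, and the
conductivity of an amorphous film that contains micro-voids. Experiments on
heat-treated indium-oxide had established it as a qualitative correlation.
Within continuum theory, and for voids of any shape and concentration, the
depolarized Raman area per unit mass measures exactly the fractional deficit
in the squared transverse sound-velocity. This deficit is tied to the
conductivity by the inequality
$G/G_e-1\geq\frac{10(1-\nu)}{7-5\nu}(\sigma_0/\sigma_e-1)$, where $G$, $\nu$,
$\sigma_0$ are the shear modulus, Poisson ratio and conductivity of the solid,
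and $G_e$, $\sigma_e$ refer to the film. We prove the inequality for
$\nu\leq3/7$ and show that it is attained. These results fix the entire range
of the Raman area at any given porosity and conductivity. Applied to the
published data, they show that void elimination can account for the observed
rise in conductivity only if the as-made films have at most about a quarter of
the stiffness of the void-free solid.
\end{abstract}
\maketitle

\section{Introduction}

The disorder of an amorphous conductor is usually judged by its effect on some
measurable property. Resistivity is one such property, and the low-energy
vibrational spectrum is another. When both respond to the same treatment it is
tempting to assign them a common cause. To test this assignment one has to
know how large a change in one of them can accompany a given change in the
other.

Amorphous indium-oxide (In$_{\text{x}}$O) is well suited to this question.
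Mild heating densifies it and lowers its resistance at nearly constant
carrier-concentration $N$ \cite{O17}. Zbeda, Bar and Ovadyahu \cite{ZBO} found
that a treatment which raises the Ioffe-Regel parameter $k_F\ell$ three- to
five-fold lowers the Raman boson-peak (BP) by up to a fifth, and leaves its
position unchanged. They attributed the densification to the removal of
micro-voids, and concluded that electrons and phonons are scattered by the same
disorder, possibly with different efficiency. Later work \cite{O22} extended
the correlation to micron-scale heterogeneity and argued that electrons are
the more sensitive to chemical fluctuations. No quantitative relation between
the BP and the conductivity was given in these studies.

The BP has been associated with low-density defective regions \cite{ST}, with
fluctuating elastic constants \cite{SR}, and with density and network
connectivity \cite{Ch}. Continuum theories of its Raman intensity rely on weak
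disorder or on a self-consistent approximation \cite{MB}. Exact relations
between conduction and elasticity, on the other hand, belong to the theory of
composites. Milton and Berryman obtained bounds of this kind \cite{BM}, and
Gibiansky and Torquato found the optimal bound on the \emph{bulk} modulus of a
porous solid of known conductivity \cite{GT}. The BP, however, is largely
transverse \cite{ST}, and this calls for the \emph{shear} modulus. For that
modulus in three dimensions there are explicit relations for non-interacting
pores \cite{KS}. There are also the recent bounds for two-phase composites
computed by Tahmassebpur and Arias \cite{TA}, which their optimized structures
did not reach.

In this work we turn the correlation of \cite{ZBO} into a quantitative law. We
obtain a sum rule for the Raman area, a closed-form optimal bound between shear
modulus and conductivity, and from the two the exact range of the area for
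arbitrary void geometry. To our knowledge the closed form, its optimality, and
this range are new. We have not evaluated the bounds of \cite{TA} in the limit
of empty pores; since ours is attained, they can at best coincide with it
there. The results are then compared with the published In$_{\text{x}}$O data.
No new measurements or simulations are involved.

\section{Model}

\subsection{Film description and characterization}

The film is a uniform isotropic solid in which voids occupy a volume fraction
$\phi$. The solid has conductivity $\sigma_0$, bulk and shear moduli $K$ and
$G$, Poisson ratio $\nu$, stiffness tensor $C$, and compliance $S=C^{-1}$. The
voids are arranged in any manner in a periodic cell of arbitrarily large volume
$V$, and may be interconnected or crack-like. We assume that the film is thick
on their scale and macroscopically isotropic. Its effective constants are
$\sigma_e$, $K_e$, $G_e$ and $C_e$, and we write $F=\sigma_0/\sigma_e$.

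These constants obey the standard minimum principles \cite{Books}. With
$\langle\cdot\rangle$ the cell average and $\varepsilon(u)$ the strain of a
periodic displacement $u$,
\begin{align}
E:C_e:E&=\min_u\frac1V\int_{\rm solid}(E+\varepsilon):C:(E+\varepsilon)\,dV,
\label{strain}\\
T:C_e^{-1}:T&=\min_{\langle\tau\rangle=T}\langle\tau:S:\tau\rangle,
\qquad
F|j|^2=\min_{\langle J\rangle=j}\langle|J|^2\rangle .
\label{dual}
\end{align}
In (\ref{dual}) the symmetric stress $\tau$ and the current $J$ are periodic,
divergence-free throughout the cell, and zero in the voids. We shall also use
the Hashin-Shtrikman bound \cite{HS},
\begin{equation}
F\geq1+\frac{3\phi}{2(1-\phi)} .
\label{hs}
\end{equation}

Light couples to strain through the photoelastic effect, as in \cite{MB}. The
optical wavelength is much longer than the voids, and the distortion of the
optical field by them is neglected. A displacement then changes the
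polarizability by
\begin{equation}
P(u)=\int_{\rm solid}p:\varepsilon(u)\,dV,\qquad p=C:B .
\end{equation}
Here $p$ is the photoelastic tensor of the solid contracted with the two
polarizations. The second equality merely defines the constant symmetric matrix
$B$, which is traceless for crossed polarizers. Let $P_n$ be the value of $P$
on the mass-normalized mode of frequency $\omega_n>0$. The Stokes spectrum,
divided by $\omega[n(\omega)+1]$ with $n(\omega)$ the Bose factor, is
proportional to
\begin{equation}
I(\omega)=\frac1V\sum_n\frac{P_n^2}{\omega_n^2}\,\delta(\omega-\omega_n).
\label{I}
\end{equation}
It vanishes for a void-free solid, so (\ref{I}) is the void-induced part of the
BP.

\subsection{The thermal-treatment}

Primes denote the annealed state. The hypothesis to be tested is that the
treatment alters the voids, in any way, and leaves the solid unchanged. Two
measured ratios then have a direct meaning:
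\begin{equation}
\gamma=\frac{(k_F\ell)'}{k_F\ell}=\frac{F}{F'},\qquad
\theta=\frac{d'}{d}=\frac{1-\phi}{1-\phi'} .
\label{ratios}
\end{equation}
The first uses the constancy of $N$. The second expresses conservation of mass
for a film of thickness $d$ whose area is fixed by the substrate.

\section{Results and discussion}

\subsection{Raman spectra}

The area under the spectrum is fixed by the static elasticity of the film:
\begin{equation}
\int_0^\infty I(\omega)\,d\omega=B:[(1-\phi)C-C_e]:B .
\label{sum}
\end{equation}
To see this, expand $u$ in modes with amplitudes $Q_n$. Modes of zero frequency
carry no strain and do not contribute. We have $P=\sum P_nQ_n$ and
$\int\varepsilon:C:\varepsilon\,dV=\sum\omega_n^2Q_n^2$, and therefore
\[
\sum_n\frac{P_n^2}{\omega_n^2}
=\max_u\int_{\rm solid}(2B:C:\varepsilon-\varepsilon:C:\varepsilon)\,dV .
\]
The integrand equals $B:C:B-(B-\varepsilon):C:(B-\varepsilon)$, and
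(\ref{strain}) gives (\ref{sum}). This is the optical counterpart of the sum
rule for the non-affine part of the elastic moduli \cite{LM}. Writing $p=C:B$
follows the treatment of thermal stress in two-phase media \cite{RH}.

Let $a$ be the area divided by $(1-\phi)B:C:B$. It is the BP area per unit
mass, in a unit that depends only on the solid and the polarizations. Then
\begin{equation}
a=1-m,\qquad
m=\alpha\frac{K_e}{(1-\phi)K}+(1-\alpha)\frac{G_e}{(1-\phi)G},
\label{am}
\end{equation}
where $\alpha=K(\tr B)^2/(B:C:B)$ lies between 0 and 1. Thus $m$ is the
stiffness per unit mass of the film relative to that of the solid. For crossed
polarizers $\alpha=0$ and
\begin{equation}
a=1-(v_T/v_{T0})^2 ,
\end{equation}
with $v_T$ and $v_{T0}$ the transverse sound-velocities of the film and of the
solid.

The position of the peak is a separate matter. Magnifying the whole structure
rescales every frequency and leaves $\phi$, $F$ and $a$ unchanged, so these
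quantities cannot determine it.

There is nevertheless a simple situation in which the peak loses height without
moving, as observed in \cite{ZBO}. Suppose that all gaps between voids are at
least $L$. Since $p$ is constant, $P(u)$ is the work done by a load on the void
walls. If this load is switched on at $t=0$, then
$Q_n=P_n(1-\cos\omega_nt)/\omega_n^2$ and
\[
P(u(t))=V\int_0^\infty I(\omega)(1-\cos\omega t)\,d\omega .
\]
No disturbance travels faster than the longitudinal velocity $v_L$ of the solid
\cite{Gu}. For $t<L/v_L$ the left side is therefore exactly the sum of the
responses of isolated voids. Differentiate twice in $t$. It follows that the
even extension of $\omega^2I(\omega)$ is additive over the voids, once smoothed
by any kernel whose Fourier transform is confined to $|t|<L/v_L$. Filling a
random fraction of the voids thus multiplies the mean smoothed spectrum by a
constant and preserves its shape.

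\subsection{The connection between the boson-peak and the conductivity}

For every isotropic arrangement of voids,
\begin{align}
\frac{G}{G_e}-1&\geq c_G\,(F-1), &
c_G&=\frac{10(1-\nu)}{7-5\nu} &&(-1<\nu\leq3/7),
\label{shear}\\
\frac{K}{K_e}-1&\geq c_K\,(F-1), &
c_K&=\frac{1-\nu}{1-2\nu} &&(0\leq\nu<1/2).
\label{bulk}
\end{align}
Inequality (\ref{bulk}) is due to Gibiansky and Torquato \cite{GT}. Inequality
(\ref{shear}) is our main technical result.

The idea of the proof is that a stress field avoids the voids just as a current
must, so it can serve as a trial current. The estimate in Fourier space is in
the spirit of the translation method \cite{Books}. We may assume $G_e>0$, since
otherwise there is nothing to prove.

Let $E^1,\dots,E^5$ be an orthonormal basis of symmetric traceless matrices.
It satisfies
\begin{equation}
\sum_\mu E^\mu_{ij}E^\mu_{kl}
=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
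-\tfrac13\delta_{ij}\delta_{kl},
\label{complete}
\end{equation}
and in particular $\sum_\mu E^\mu E^\mu=\frac53\mathbf{1}$. Let $\tau^\mu$ be
the minimizing stress in (\ref{dual}) with mean $E^\mu$, and form the sum of
matrix products
\[
X=\sum_\mu E^\mu\tau^\mu .
\]
Each row of $\frac35X$ is divergence-free and vanishes in the voids, and
$\langle\frac35X\rangle=\mathbf{1}$. The three rows are therefore admissible
currents. By (\ref{dual}) and Parseval's identity,
\begin{equation}
3(F-1)\leq\frac9{25}\sum_{k\neq0}|\hat X(k)|^2,\qquad
\frac52\Big(\frac1{G_e}-\frac1G\Big)
=\sum_{k\neq0}\sum_\mu\hat\tau^{\mu*}:S:\hat\tau^\mu .
\label{pars}
\end{equation}
Here $|\cdot|^2$ is the sum of the squared moduli of all entries. The constant
$S$ may be used over the whole cell because the stress is zero in the voids.

We compare the two sums for each $k$, treating real and imaginary parts
separately. Choose the third axis along $k$. Since $\hat\tau^\mu k=0$, each
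$\hat\tau^\mu$ has only an upper-left $2\times2$ block:
\[
\hat\tau^\mu=\begin{pmatrix}x_\mu+y_\mu&z_\mu\\ z_\mu&x_\mu-y_\mu\end{pmatrix},
\qquad
\hat\tau^\mu:S:\hat\tau^\mu=\frac{x_\mu^2}{\kappa}+\frac{y_\mu^2+z_\mu^2}{G},
\qquad \kappa=G\,\frac{1+\nu}{1-\nu}.
\]
Both $X$ and the summed energy are unchanged when the same orthogonal
transformation is applied to the index $\mu$ of $E^\mu$ and $\tau^\mu$. We may
therefore take $E^1={\rm diag}(1,1,-2)/\sqrt6$ and
$E^2={\rm diag}(1,-1,0)/\sqrt2$, and for $E^3,E^4,E^5$ the matrices
$(e_ie_j+e_je_i)/\sqrt2$ with $ij=12,13,23$. Multiplying out gives
\begin{align}
|\hat X|^2={}&\Big(\frac{x_1}{\sqrt3}+y_2+z_3\Big)^2
+\Big(\frac{y_1}{\sqrt3}+x_2\Big)^2+\Big(\frac{z_1}{\sqrt3}+x_3\Big)^2
+(z_2-y_3)^2\nonumber\\
&+\tfrac12(x_4+y_4+z_5)^2+\tfrac12(x_5-y_5+z_4)^2 .
\label{six}
\end{align}
Each of the fifteen variables occurs in exactly one term. By the
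Cauchy-Schwarz inequality, each term is at most the energy of its own variables
times a constant. In order, the constants are
\[
2G+\frac\kappa3,\quad \kappa+\frac G3,\quad \kappa+\frac G3,\quad 2G,\quad
G+\frac\kappa2,\quad G+\frac\kappa2 .
\]
The first is the largest when $\kappa\leq5G/2$, that is, when $\nu\leq3/7$.
Hence
\begin{equation}
|\hat X|^2\leq\Lambda\sum_\mu\hat\tau^{\mu*}:S:\hat\tau^\mu,\qquad
\Lambda=2G+\frac\kappa3 .
\label{lemma}
\end{equation}
Inserting this in (\ref{pars}) gives $G/G_e-1\geq(10G/3\Lambda)(F-1)$, which is
(\ref{shear}).

For $\nu>3/7$ the same proof holds with $\Lambda=\kappa+G/3$ and gives the
constant $5(1-\nu)/(2+\nu)$, which we do not claim to be optimal. To recover
(\ref{bulk}), use as trial currents the rows of the stress with mean
$\mathbf{1}$. For $\nu\geq0$ one has
$|\hat\tau|^2\leq2\kappa\,\hat\tau^*:S:\hat\tau$, which gives
$c_K=3K/2\kappa$.

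Combining (\ref{am}), (\ref{shear}) and (\ref{bulk}), for $0\leq\nu\leq3/7$ we
obtain
\begin{equation}
1-\frac1{1-\phi}\left[\frac{\alpha}{1+c_K(F-1)}
+\frac{1-\alpha}{1+c_G(F-1)}\right]\;\leq\;a\;\leq\;1 .
\label{range}
\end{equation}
\emph{This is the exact range of the BP area.} Take any $0<\phi<1$ and any
finite $F$ allowed by (\ref{hs}). Every value in (\ref{range}) is then
approached arbitrarily closely by some arrangement of voids, and the lower end
is reached by one structure for all polarizations. The constructions are given
in the Supplementary Material.

The connection between the two kinds of scattering therefore runs one way.
Voids that obstruct the current necessarily scatter light, by at least the
amount in (\ref{range}), whereas a large BP does not imply poor conduction.
The conductivity can also be far more informative than the free volume. Take
$\nu=1/3$, $\phi=0.1$ and crossed polarizers. The porosity alone, through
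(\ref{hs}), guarantees $a\geq0.08$. If $F=3.5$ is also known, then
$a\geq0.73$.

\subsection{Changes resulting from the heat-treatment}

Let $c=\min(c_K,c_G)$, which is at least 1 for $0\leq\nu\leq3/7$. Equation
(\ref{range}) gives $1/m\geq c(1-\phi)F-(c-1)(1-\phi)$. By (\ref{hs}),
$F'\geq1/(1-\phi')$, so (\ref{ratios}) implies $(1-\phi)F\geq\theta\gamma$.
Also $1-\phi\leq\theta$. Hence, for any polarization,
\begin{equation}
\frac1m\geq\theta\,[1+c(\gamma-1)] .
\label{soft}
\end{equation}
Let $r=a'/a\leq1$ be the factor by which the BP area is reduced. By (\ref{am}),
$m'=1-r(1-m)$, and so
\begin{equation}
\frac{m'}{m}=r+\frac{1-r}{m}\;\geq\;r+(1-r)\,\theta\,[1+c(\gamma-1)] .
\label{stiff}
\end{equation}
This relation involves only before-and-after ratios and $\nu$. It requires
neither a calibration of the Raman signal nor knowledge of the voids.

Table 1 evaluates both bounds for the batches of \cite{ZBO}. We take $\nu=1/3$,
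near the value 0.35 quoted for tin-doped indium-oxide \cite{NV}, so that
$c=5/4$. Over the range $1/5\leq\nu\leq3/7$, $c$ varies only from $4/3$ to
$20/17$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
Batch & $\gamma$ & $\theta$ & $r$ & $m$ at most & $m'/m$ at least\\\hline
high-$N$ & 0.39/0.11 & 54.5/56.2 & 4.2/5.3 & 0.25 & 1.63\\\hline
medium-$N$ & 0.41/0.12 & 0.97 (assumed) & 3.4/4.1 & 0.26 & 1.49\\\hline
low-$N$ & 0.42/0.078 & 45.0/45.1 & 3.1/3.1 & 0.16 & 1\\\hline
\end{tabular}
\end{center}

{\small Table 1: What the films must satisfy if only the voids change during
the treatment. The inputs are from Fig.~2, Fig.~8 and Table 1 of \cite{ZBO}.
The thicknesses were measured on companion samples.}

\medskip
Two of the inputs need comment. First, the high-$N$ thickness change was
converted in \cite{ZBO} to a volume change of about 10\%. That presumes an
equal lateral shrinkage, which an adherent film cannot undergo; the quoted
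thicknesses give 3.0\%. Using $\theta=0.9$ instead would change the two entries
only to 0.27 and 1.57.

Second, we have used the ratio of peak heights for $r$, which presumes a fixed
line shape. The wider tail reported after annealing would raise $r$ and weaken
the last column. An unchanged background from the void-free glass would lower
$r$ and strengthen it. The bound on $m$ does not use the Raman data.

If voids are responsible for the rise in conductivity, the as-made films must
therefore be very soft. Their transverse sound-velocity can be at most about
half that of the solid. In the high-$N$ film, $K_e$ or $G_e$ per unit mass must
also grow by more than 60\% on annealing, while the BP stays in place. The
low-$N$ film of \cite{O22}, whose $k_F\ell$ rose from 0.005 to 0.29, is more
extreme: there (\ref{shear}) would require $G_e/G<0.014$.

The elastic constants of these films were not reported in \cite{ZBO}, so this
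possibility is not excluded here. A single measurement would settle it. Even
when the solid changes too, the voids contribute to $\gamma$ the factor
\begin{equation}
\frac{F}{F'}\leq F\leq1+\frac1{c_G}\Big(\frac G{G_e}-1\Big).
\label{share}
\end{equation}
An as-made film that retains 70\% of the shear modulus of its solid can gain at
most a factor of 1.35 from the removal of all its voids. The observed factors
are 3.4 to 5.4.

The separated voids that explain the fixed peak position cannot supply these
factors either. Suppose that each void lies in a ball of radius $R$, and that
the concentric balls of radius $3R/2$ are disjoint. We use the security-sphere
construction \cite{KRM}. Take a uniform trial current $j$ outside the large
balls and zero current in the small ones. In each shell take the gradient of
$\frac{27}{19}(j\cdot\mathbf{s})(1+R^3/2s^3)$, where $\mathbf{s}$ is the
position relative to the center. The normal current is continuous, and
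$|J|^2$ averages to $\frac{31}{19}|j|^2$ over each large ball. By (\ref{dual}),
$F\leq31/19<1.64$.

\subsection{Other elements of disorder and their effect on conductivity and
the boson-peak}

The defects need not be empty. Suppose that outside any voids the compliance is
$[1+\xi(x)]S$ and the resistivity is $[1+\eta(x)]/\sigma_0$, with $\xi\geq0$
and $0\leq\eta\leq\beta\xi$. The constant $\beta$ bounds the efficiency with
which a defect impedes electrons relative to its effect on elasticity. If the
photoelastic tensor follows the stiffness, the derivation of (\ref{sum}) is
unchanged, with $1-\phi$ replaced by the mean relative stiffness. Inequality
(\ref{shear}) becomes
\begin{equation}
F-1\leq\max\Big(\frac1{c_G},\,b\beta\Big)\Big(\frac G{G_e}-1\Big),\qquad
b=\max\Big(1,\frac{11-10\nu}{20(1-2\nu)}\Big).
\label{graded}
\end{equation}

Indeed, the two right-hand sides in (\ref{pars}) acquire the additional terms
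$\frac9{25}\langle\eta|X|^2\rangle$ and
$\sum_\mu\langle\xi\,\tau^\mu:S:\tau^\mu\rangle$. The Supplementary Material
shows that, at every point,
\begin{equation}
|X|^2\leq\tfrac{10}3\,bG\sum_\mu\tau^\mu:S:\tau^\mu .
\label{point}
\end{equation}
Using (\ref{point}) for the additional terms and (\ref{lemma}) for the Fourier
sums gives (\ref{graded}). For $\nu\leq0.3$ we have $b=1$ and both branches are
optimal: the first is attained by voids, and the second by a uniform medium
with $\eta=\beta\xi$.

This quantifies the difference in efficiency that was left open in \cite{ZBO}.
Take again $G_e/G\geq0.7$ and $\nu=1/3$. Since $F\geq\gamma$, the data require
$\beta>5$ for the high-$N$ batch and $\beta>8$ for the low-$N$ batch. Defects
that affect stiffness and conduction in equal proportion would then be
insufficient, however they are arranged. The chemical disorder emphasized in
\cite{O22} is a natural candidate for a large $\beta$.

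These statements are exact within the model, whose limits should be kept in
mind. A peak near 50\,cm$^{-1}$ corresponds to voids smaller than a nanometer,
where a continuum description is approximate. Ohm's law is applied locally, so
localization and hopping on longer scales count among the mechanisms other than
void removal. Optical local-field corrections would modify (\ref{sum}) and the
statements about the Raman area. They do not affect the inequalities between
moduli and conductivity.

\section{Summary}

We have determined how the BP of a film with voids is related to its free
volume and its conductivity. The Raman area per unit mass measures the
stiffness that the film has lost, Eq.~(\ref{am}). The loss of shear stiffness
is bounded by the loss of conductivity through the optimal inequality
(\ref{shear}). The resulting range of the area, Eq.~(\ref{range}), cannot be
narrowed without further information on the geometry.

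For In$_{\text{x}}$O, the removal of separated voids can lower the BP without
shifting it. Void removal can explain the accompanying rise of $k_F\ell$ only
if the as-made films are about four times softer than their solid, or more.
Otherwise part of that rise, and most of it for a film that retains 70\% of
its stiffness, comes from disorder that acts mainly on the electrons. Measuring
the sound-velocities before and after heat-treatment would test this through
Eq.~(\ref{stiff}).

\section{Supplementary Material}

\subsection{Structures that attain the lower limit}

We use sequential laminates. These are limits of periodic structures with
widely separated length scales, and attainment is meant in that limit. Starting
from void, one interleaves the current material with layers of the solid normal
to $n_1$, then to $n_2$ on a larger scale, and so on. Let $f$ be the final void
fraction, and let step $i$ lower the void fraction by $(1-f)w_i$, so that
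$\sum w_i=1$. The lamination formulas \cite{FM,Books} read
\[
C_e^{-1}=S+\frac f{1-f}\Big[\sum_iw_i\Delta(n_i)\Big]^{-1},\qquad
\sigma_0\sigma_e^{-1}=\mathbf{1}+\frac f{1-f}\Big[\sum_iw_i\Pi_i\Big]^{-1}.
\]
Here $\Pi=\mathbf{1}-nn$, and $\Delta(n)$ is the plane-stress stiffness,
$\Delta:\varepsilon=2G\,\Pi\varepsilon\Pi+(\kappa-G)\tr(\Pi\varepsilon)\Pi$.

Following Francfort and Murat \cite{FM}, take the six five-fold axes of an
icosahedron with equal weights. Averages over these axes equal spherical
averages for polynomials of degree four in $n$. The mean of $\Pi$ is thus
$\frac23\mathbf{1}$, and the mean of $\Delta$ is isotropic. Its hydrostatic
eigenvalue is $\frac13\mathbf{1}:\Delta:\mathbf{1}=4\kappa/3$. The trace of
$\Delta$ is $2\kappa+4G$, so the five shear eigenvalues equal
$2(\kappa+6G)/15$. It follows that
\[
F-1=\frac32\,\frac f{1-f},\qquad
\frac G{G_e}-1=\frac{15G}{\kappa+6G}\,\frac f{1-f},\qquad
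\frac K{K_e}-1=\frac{9K}{4\kappa}\,\frac f{1-f}.
\]
These are equalities in both (\ref{shear}) and (\ref{bulk}).

Given $\phi$ and $F$, choose $f$ to reproduce $F$. By (\ref{hs}), $f\geq\phi$.
Now place loose grains of solid, of total volume fraction $f-\phi$, inside the
voids; the doubly coated spheres of \cite{GT} work in the same way. The grains
carry neither static stress nor current. The resulting structure $\mathcal A$
has the prescribed $\phi$ and $F$ and attains the lower limit in
(\ref{range}).

\subsection{Structures that fill the rest of the range}

A laminate of $\mathcal A$ and void with normal $h$ supports only stresses with
$\tau h=0$. It conducts along any direction not parallel to $h$. Sliding layers
of this kind are familiar from the construction of extremal materials
\cite{MC}.

Insert into $\mathcal A$ thin slabs normal to an axis $n$, with total volume
fraction $\delta$. Let each slab consist of three layers of such laminates,
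with linearly independent normals $h_1,h_2,h_3$, none parallel to $n$. The
traction $\tau n$ is the same in all layers, and $h_i\cdot\tau n=0$ in layer
$i$. Hence $\tau n=0$. Each layer has nonzero conductivity along $n$, so the
conductivity and the void fraction change only by $O(\delta)$.

Repeat the operation for the other two axes, each time starting from the
material just obtained. The final structure $\mathcal B$ supports no stress, so
it has $a=1$. Its void fraction and conductivity are as close to those of
$\mathcal A$ as desired.

Finally, form the icosahedral laminate with $\mathcal A$ in place of the solid
and $\mathcal B$ in place of the void. The two components have the same $\phi$
and $F$, to any accuracy, and therefore so does the mixture. By the lamination
formula its moduli fall continuously from those of $\mathcal A$ to zero as the
fraction of $\mathcal B$ grows from 0 to 1. Thus $a$ takes all the values in
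(\ref{range}).

\subsection{The pointwise inequality}

Let $A$ be any matrix with $|A|=1$, and let $M^\mu$ be the symmetric part of
$E^\mu A$. Then $A:X=\sum_\mu\tau^\mu:M^\mu$, and the Cauchy-Schwarz inequality
gives
\[
(A:X)^2\leq\Big(\sum_\mu M^\mu:C:M^\mu\Big)
\Big(\sum_\mu\tau^\mu:S:\tau^\mu\Big).
\]
Split $A$ into its hydrostatic, symmetric traceless and antisymmetric parts
$A_h$, $A_d$, $A_a$. From (\ref{complete}),
\[
\sum_\mu(\tr M^\mu)^2=|A_d|^2,\qquad
\sum_\mu|M^\mu|^2=\tfrac{13}{12}|A|^2+\tfrac14(\tr A)^2-\tfrac16\tr(A^2).
\]
With the Lam\'e constant $\lambda=2G\nu/(1-2\nu)$, this yields
\[
\sum_\mu M^\mu:C:M^\mu=\tfrac{10}3G|A_h|^2
+\big(\tfrac{11}6G+\lambda\big)|A_d|^2+\tfrac52G|A_a|^2\leq\tfrac{10}3\,bG .
\]
Maximizing over $A$ gives (\ref{point}).

\end{document}
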